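\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qacc}{Q_{\mathrm{acc}}}

\title{Short Proofs of the Meta-Theorems for\\ Monotone Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishihata, Maehara, and Rigaux proved three meta-theorems on maximizing a monotone submodular function over the solutions of a fixed formula on an $n$-vertex graph. We give short proofs of all three, with the following bounds.

(1) For monadic second-order formulas and bounded treewidth: factor $1+\log_2 n$ in polynomial time.

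(2) For first-order formulas and low degree: factor $2$ in $O(n^{1+\epsilon})$ time, for every $\epsilon>0$.

(3) For first-order formulas with $k$ free variables and bounded expansion: factor $1+\log_2 k$ in $O(n\log^k n)$ time.

One greedy recursion gives both (1) and (3), and an exchange argument gives (2). The time in (3) improves on the original $n^{O(\log k)}$.
\end{abstract}

\section{Introduction}

\subsection{Problems and Results}

Let $G$ be a graph with $n\ge 2$ vertices, and let $f\colon 2^{V(G)}\to\mathbb{R}_{\ge0}$ be monotone and submodular. Ishihata, Maehara, and Rigaux~\cite{IMR} introduced two problems in which a formula of monadic second-order (MSO) or first-order (FO) logic describes the feasible solutions.

\begin{definition}[MSO-constrained problem]
For a fixed MSO formula $\phi(X)$, maximize $f(U)$ over the sets $U\subseteq V(G)$ with $G\models\phi(U)$.
\end{definition}

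\begin{definition}[FO-constrained problem]
For a fixed FO formula $\phi(x_1,\dots,x_k)$, maximize $f(\{u_1,\dots,u_k\})$ over the tuples of vertices with $G\models\phi(u_1,\dots,u_k)$.
\end{definition}

As in~\cite{IMR}, evaluating $f$ takes unit time, and hidden constants may depend on the formula and the graph class. An algorithm has \emph{factor} $\alpha$ if it returns a feasible solution of value at least $1/\alpha$ times the optimum, or correctly reports that no feasible solution exists. Logarithms are to base $2$. We prove the following.

\begin{theorem}\label{thm:mso}
On every class of bounded treewidth, the MSO-constrained problem has an algorithm with factor $1+\log n$ and running time $n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:deg}
On every class of low degree, the FO-constrained problem has an algorithm with factor $2$ and running time $O(n^{1+\epsilon})$ for every $\epsilon>0$.
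\end{theorem}

\begin{theorem}\label{thm:exp}
On every class of bounded expansion, the FO-constrained problem has an algorithm with factor $1+\log k$ and running time $O(n\log^k n)$.
\end{theorem}

These imply the three theorems of~\cite{IMR}; see Table~\ref{tbl}. The third theorem there requires the constants in the factor and in the exponent to be independent of $k$. Theorem~\ref{thm:exp} meets this requirement, since its factor is explicit and $n\log^k n=O(n^2)$ for each fixed $k$.

\begin{table}[ht]
\centering
\caption{Running times and approximation factors.}\label{tbl}
\smallskip
\begin{tabular}{llll}
Logic & Graph class & Ishihata et al.~\cite{IMR} & This paper\\ \hline
MSO & Bounded treewidth & $n^{O(1)}$, \ $O(\log n)$ & $n^{O(1)}$, \ $1+\log n$\\
FO & Low degree & $O(n^{1+\epsilon})$, \ $2$ & $O(n^{1+\epsilon})$, \ $2$\\
FO & Bounded expansion & $n^{O(\log k)}$, \ $O(\log k)$ & $O(n\log^k n)$, \ $1+\log k$
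\end{tabular}
\end{table}

\subsection{Background and Motivation}

\subsubsection{Submodular maximization.}

Our algorithms rest on two classical methods. The first is the locally greedy algorithm of Fisher, Nemhauser, and Wolsey~\cite{FNW}, whose factor-$2$ analysis we reuse. The second is the recursive greedy algorithm of Chekuri and P\'al~\cite{CP}, which was brought to logical constraints in~\cite{IMR}. For its later development in orienteering, see~\cite{GN,RZ}.

We run recursive greedy on a tree automaton and order the two recursive calls by size. The closest precedent we know is due to Kumabe, Maehara, and Sin'ya~\cite{KMS}. They also recurse on a tree automaton, and they visit the larger subtree first to speed up an exact knapsack algorithm. We visit the side with the larger solutions last to improve the approximation factor. The recurrence that results is the familiar one for Strahler numbers~\cite{ELS}. Our argument for low degree uses the idea behind representative families~\cite{Monien}: a sufficiently long list of good candidates contains one that is compatible with the rest of the solution.

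\subsubsection{Algorithmic metatheorems.}

On bounded treewidth, tree automata solve MSO model checking~\cite{Courcelle} and linear optimization~\cite{ALS}. Running such algorithms on a decomposition of logarithmic height is standard; see~\cite{GKY} for a recent use in approximation. FO model checking takes almost linear time on low degree~\cite{Grohe} and linear time on bounded expansion~\cite{DKT}. The latter case reduces to bounded treewidth through quantifier elimination and low treewidth colorings~\cite{NO,DKT,GK}.

The results we quote from this area are stated in the preliminaries of each section. None of them involves an objective function, and we use no lemma of~\cite{IMR}.

\subsection{Difficulty of the Problems}

To our knowledge, the only earlier proofs of the three theorems are those of~\cite{IMR}. They treat the three cases separately.

\paragraph{Bounded treewidth.}
Submodular gains do not add up over subtrees, so dynamic programming fails. In~\cite{IMR} the constraint is compiled into a structured Boolean circuit, which is cut repeatedly at balanced separators. Each level of the recursion adds $1$ to the factor.

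\paragraph{Low degree.}
A greedy choice can block a later part of the optimum. In~\cite{IMR} this is repaired by ``suspect-and-recurse'', which guesses a blocked vertex of the optimum and restarts the greedy algorithm.

\paragraph{Bounded expansion.}
The usual reduction to bounded treewidth is considered and rejected in~\cite{IMR}, because a factor $O(\log n)$ in unspecified polynomial time is no better than exhaustive search. That proof instead derives a forest of equalities from the normal form of Kazana and Segoufin~\cite{KS}. It runs a second recursive greedy algorithm on the forest, and handles the inequalities by a second form of suspect-and-recurse. We avoid all of these steps by showing that the usual reduction does work.

\subsection{Proof Outlines}

\subsubsection{Theorems~\ref{thm:mso} and~\ref{thm:exp}.}

Recursive greedy solves two subproblems in turn. The extra $1$ in the factor need only be charged to the first of them. If the subproblem with the smaller solutions goes first, the factor is therefore logarithmic in the size of the solutions, whatever the depth of the recursion. Small solutions also make the recursion fast, because a solution of size $k$ meets at most $k$ of the subtrees hanging off any path. Solutions of size at most $n$ give Theorem~\ref{thm:mso}. Solutions of size at most $k$, together with the usual reduction, give Theorem~\ref{thm:exp}.

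\subsubsection{Theorem~\ref{thm:deg}.}

By locality, a solution consists of mutually distant blocks, and each block is close to few others. At each greedy step we branch over a shortlist of the best blocks of each type. The next block of the optimum is either on the list, or can be exchanged for a listed block that is at least as good.

\section{Monadic Second-Order Logic on Bounded Treewidth Graphs}
\label{sec:mso}

\subsection{Preliminaries}

\subsubsection{Marginal Gains.}

Write $f(X\mid S)=f(S\cup X)-f(S)$. This quantity is nonnegative and nondecreasing in $X$. The only other facts we need are
\begin{equation}\label{eq:marginal}
f(X\cup Y\mid S)=f(X\mid S)+f(Y\mid S\cup X),
\qquad
f(X\mid S')\le f(X\mid S)\quad\text{for }S\subseteq S'.
\end{equation}

\subsubsection{Bounded Treewidth and Tree Automata.}

A \emph{tree decomposition} of a graph is a tree with a \emph{bag} of vertices at each node. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} of the graph is the least possible width.

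With Section~\ref{sec:exp} in mind, we allow relational structures over a fixed finite signature. The \emph{Gaifman graph} of a structure joins two elements if they occur together in a tuple of some relation. The treewidth of a structure is that of its Gaifman graph. Each tuple forms a clique of this graph, and so lies in a bag.

\begin{theorem}[Bodlaender~\cite{Bod}; Bodlaender and Hagerup~\cite{BH}]\label{thm:balanced}
Fix $w$. Given an $n$-vertex graph of treewidth at most $w$, one can compute in $O(n)$ time a rooted binary tree decomposition of width at most $3w+2$ and height $O(\log n)$.
\end{theorem}

\begin{theorem}[Thatcher and Wright~\cite{TW}]\label{thm:tw}
Every MSO-definable set of finite binary trees, labeled from a finite alphabet, is recognized by a deterministic bottom-up finite tree automaton.
\end{theorem}

Together these give Courcelle's theorem in the following form. We include the standard derivation to show that the height stays logarithmic.

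\begin{lemma}\label{lem:automaton}
Fix $w$ and an MSO formula $\phi(X)$. There are finite sets $\Qacc\subseteq Q$ with the following property. Given a structure $A$ of treewidth at most $w$ on an $n$-element set $V$, one can compute in $O(n\log n)$ time:
\begin{itemize}
\item a full binary tree $T$ with $O(n)$ nodes and height $h=O(\log n)$, whose leaves include the elements of $V$; we write $V_t$ for the set of elements of $V$ in the subtree at $t$;
\item a map $\tau_t\colon 2^{V_t}\to Q$ for each leaf $t$, and a map $\delta_t\colon Q^2\to Q$ for each internal node $t$.
\end{itemize}
For an internal node $t$ with children $t_1,t_2$, and for $X\subseteq V_t$, define
\begin{equation}\label{eq:run}
\tau_t(X)=\delta_t\bigl(\tau_{t_1}(X\cap V_{t_1}),\,\tau_{t_2}(X\cap V_{t_2})\bigr).
\end{equation}
Then $A\models\phi(U)$ if and only if $\tau_{\mathrm{root}}(U)\in \Qacc$.
\end{lemma}

\begin{proof}
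Take the decomposition of Theorem~\ref{thm:balanced}. For each $v\in V$, choose an original node whose bag contains $v$, insert a copy of that node directly above it, and attach to the copy a new leaf with bag $\{v\}$. Identify $v$ with this leaf. Give every node that has only one child an extra leaf with an empty bag. The height grows by at most a constant factor.

Working from the root down, color $V$ with $3w+3$ colors so that the elements of each bag have distinct colors. Label each node with three things: whether it belongs to $V$; the substructure on its bag, with elements named by their colors; and the colors of the elements it shares with its parent. An element $v$ lies in the bag of $t$ exactly when its color is shared across every edge of the path from $v$ to $t$. So membership in bags is MSO-definable in the labeled tree, and hence so is every relation of $A$. Thus $\phi(U)$ translates into a fixed MSO sentence about the labeled tree with the leaves in $U$ marked. Apply Theorem~\ref{thm:tw} to this sentence, and let $\tau_t(X)$ be the state at $t$ when $X$ is marked.
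\end{proof}

\subsection{Proof of Theorem~\ref{thm:mso}}

Theorem~\ref{thm:mso} is the case $k=n$ of the following statement.

\begin{proposition}\label{prop:main}
Fix $w$ and an MSO formula $\phi(X)$. On structures of treewidth at most $w$ in which every feasible set has at most $k$ elements, where $k\ge 1$, the MSO-constrained problem has an algorithm with factor $1+\log k$. Its running time is $n^{O(1)}$ uniformly in $k$, and is $O(n\log^k n)$ if $k$ is fixed.
\end{proposition}

Apply Lemma~\ref{lem:automaton}. A \emph{subproblem} is a pair $P=(t,s)$ of a node and a state for which the family
\[
\F(P)=\{X\subseteq V_t:\tau_t(X)=s\}
\]
is nonempty. Let $m(P)$ be the largest size of a member of $\F(P)$. If $t$ has children $t_1,t_2$, a \emph{split} of $P$ is a pair of subproblems $(t_1,s_1),(t_2,s_2)$ with $\delta_t(s_1,s_2)=s$. We write each split as $(L,H)$, ordered so that $m(L)\le m(H)$, with ties broken arbitrarily. By~\eqref{eq:run},
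\begin{equation}\label{eq:split}
\F(P)=\bigcup_{(L,H)}\{X\cup Y: X\in\F(L),\ Y\in\F(H)\},
\qquad
m(P)=\max_{(L,H)}\bigl(m(L)+m(H)\bigr).
\end{equation}
So all subproblems, splits, and values $m(P)$ can be computed from the leaves up in $O(n)$ time.

We call $\textsc{LightFirst}(P,\emptyset)$ (Algorithm~\ref{alg:light}) for each subproblem $P=(\mathrm{root},s)$ with $s\in\Qacc$, and output the best result. If there is no such subproblem, the instance is infeasible.

\begin{algorithm}[ht]
\caption{Recursive greedy, lighter side first.}\label{alg:light}
\begin{algorithmic}[1]
\Procedure{LightFirst}{$P,S$}
\If{$P$ is at a leaf}
\State \textbf{return} a set $Z\in\F(P)$ maximizing $f(Z\mid S)$
\EndIf
\For{each split $(L,H)$ of $P$}
\State $X\gets\textsc{LightFirst}(L,S)$
\State $Y\gets\textsc{LightFirst}(H,S\cup X)$
\EndFor
\State \textbf{return} the set $Z$ maximizing $f(Z\mid S)$ among the sets $X\cup Y$ found
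\EndProcedure
\end{algorithmic}
\end{algorithm}

Put $\alpha(0)=0$, and $\alpha(m)=1+\log m$ for $m\ge1$.

\begin{lemma}\label{lem:factor}
$\textsc{LightFirst}(P,S)$ returns a set $Z\in\F(P)$ such that $f(Z^*\mid S)\le\alpha(m(P))\,f(Z\mid S)$ for every $Z^*\in\F(P)$.
\end{lemma}

\begin{proof}
We use induction from the leaves. Membership follows from~\eqref{eq:split}. If $m(P)=0$, then $Z^*=\emptyset$ and the inequality is trivial. So let $\beta=\alpha(m(P))\ge1$. At a leaf the answer is optimal.

At an internal node, write $Z^*=X^*\cup Y^*$ with $X^*\in\F(L)$ and $Y^*\in\F(H)$ for some split $(L,H)$. Let $X,Y$ be the sets computed for this split. Since $m(L)\le m(P)/2$ and $m(H)\le m(P)$, we have $\alpha(m(L))\le\beta-1$ and $\alpha(m(H))\le\beta$. By monotonicity, \eqref{eq:marginal}, and induction,
\begin{align*}
f(Z^*\mid S)&\le f(X\cup Y^*\cup X^*\mid S)\\
&\le f(X\mid S)+f(Y^*\mid S\cup X)+f(X^*\mid S)\\
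&\le f(X\mid S)+\beta f(Y\mid S\cup X)+(\beta-1)f(X\mid S)\\
&=\beta f(X\cup Y\mid S)\le\beta f(Z\mid S).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:calls}
The number of calls at any node $t$ is at most $|Q|\cdot\min\{|Q|^h,(1+h|Q|)^k\}$. Every set handled by the algorithm has at most $k$ elements.
\end{lemma}

\begin{proof}
Consider a call on $P=(t,s)$. At each proper ancestor of $t$, the recursion passed through a split, one member of which leads to $t$. Call the other member a \emph{side} subproblem. Applying the maps $\delta$ upward, we recover all these splits from $s$ and the states of the side subproblems. Each split makes one call at each child, so these states determine the call. There are at most $h$ side subproblems, which gives the first bound.

The chain starts at a root subproblem whose members are all feasible. So by~\eqref{eq:split},
\[
m(P)+\sum_{\text{side }P'}m(P')\le k.
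\]
Hence at most $k$ side subproblems have $m(P')>0$. A side subproblem with $m(P')=0$ at a node $t'$ must have state $\tau_{t'}(\emptyset)$. The side states are therefore specified by a list of at most $k$ pairs (depth, state), which gives the second bound. Finally, the argument $S$ is a union of members of distinct side families, so the same inequality gives $|S|+m(P)\le k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Apply Lemma~\ref{lem:factor} to the root subproblem containing an optimum $U^*$. The output $U$ satisfies $f(U^*)-f(\emptyset)\le(1+\log k)(f(U)-f(\emptyset))$. Since $f(\emptyset)\ge0$, the factor is $1+\log k$.

Apart from recursion, a call performs $O(1)$ unions and evaluations of $f$. The tree has $O(n)$ nodes and height $h=O(\log n)$. So the two bounds of Lemma~\ref{lem:calls} give the two running times.
\end{proof}

\section{First-Order Logic on Low Degree Graphs}
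\label{sec:deg}

\subsection{Preliminaries}

\subsubsection{Low Degree Graphs.}

A class has \emph{low degree} if, for each $\eta>0$, all its sufficiently large members have maximum degree at most $n^\eta$. We write $N(W,r)$ for the set of vertices within distance $r$ of $W$. A \emph{partial assignment} is a map $a\colon I\to V(G)$ with $I\subseteq[k]=\{1,\dots,k\}$, and a tuple is the case $I=[k]$. Inside $f$ and $N$, an assignment stands for its image.

\subsubsection{Locality.}

A formula $\psi(\bar x)$ is \emph{$r$-local} if, for all $G$ and $\bar u$, the truth value of $\psi(\bar u)$ is the same in $G$ and in $G[N(\bar u,r)]$. Boolean combinations of $r$-local formulas are $r$-local. We need only the following weak form of Gaifman's theorem.

\begin{theorem}[Gaifman~\cite{Gaifman}]\label{thm:gaifman}
For every FO formula $\phi(\bar x)$ there is an $r$ such that $\phi$ is equivalent to a Boolean combination of $r$-local formulas $\psi(\bar x)$ and sentences $\exists\bar y\,\chi(\bar y)$ with $\chi$ $r$-local.
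\end{theorem}

For a graph $H$ and $a\colon I\to V(H)$, the \emph{$q$-type} of $(H,a)$ records $I$ and the formulas it satisfies among those of quantifier rank at most $q$ with free variables in $\{x_i:i\in I\}$. For fixed $k$ and $q$ there are finitely many such formulas up to equivalence. So there are finitely many $q$-types, and the $q$-type can be computed in time polynomial in $|V(H)|$.

\begin{theorem}[Feferman--Vaught theorem for disjoint unions; see~\cite{Makowsky}]\label{thm:fv}
If $a$ and $a'$ have disjoint domains, the $q$-types of $(H,a)$ and $(H',a')$ determine the $q$-type of $(H\sqcup H',a\cup a')$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:deg}}

We first treat a fixed $r$-local formula $\psi(x_1,\dots,x_k)$, of quantifier rank $q$, on a graph whose maximum degree is at most $d$, where $d\ge2$.

Call two vertices \emph{close} if their distance is at most $2r+1$. A \emph{block} is a nonempty partial assignment whose image is connected under closeness. Two blocks \emph{conflict} if a vertex of one is close to a vertex of the other. The \emph{type} of a block $b$ is the $q$-type of $(G[N(b,r)],b)$.

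Every tuple $\bar u$ is a union of pairwise nonconflicting blocks whose domains partition $[k]$. For any such blocks $b_i$, the graph $G[N(\bar u,r)]$ is the disjoint union of the graphs $G[N(b_i,r)]$. By locality and Theorem~\ref{thm:fv},
\begin{equation}\label{eq:types}
\text{the types of these blocks determine whether }G\models\psi(\bar u).
\end{equation}

Let $\rho=k(2r+1)$ and $D=(kd^{\rho+1}+1)^k=d^{O(1)}$. If $|W|\le k$, at most $D$ partial assignments take all their values in $N(W,\rho)$. Each block lies in $N(\{v\},\rho)$ for any of its vertices $v$, and each block that conflicts with $b$ lies in $N(b,\rho)$. Hence there are at most $nD$ blocks, and each conflicts with at most $D$ blocks. All blocks can be listed, with their types, in $n\,d^{O(1)}$ time.

We call \textsc{Shortlist} (Algorithm~\ref{alg:short}) on the empty assignment and output the best recorded tuple. If none is recorded, we report infeasibility.

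\begin{algorithm}[ht]
\caption{Greedy branching over shortlists.}\label{alg:short}
\begin{algorithmic}[1]
\Procedure{Shortlist}{$a$}
\If{$a$ has domain $[k]$ and $G\models\psi(a)$}
\State record $a$
\EndIf
\For{each block type whose domain is disjoint from that of $a$}
\State $\mathcal{L}\gets$ the $kD$ blocks $b$ of this type with largest $f(b\mid a)$ (all of them, if there are fewer)
\State call $\textsc{Shortlist}(a\cup b)$ for each $b\in\mathcal{L}$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:short}
This algorithm has factor $2$ and runs in $n\,d^{O(1)}$ time.
\end{lemma}

\begin{proof}
The recursion has depth at most $k$ and branches $O(D)$ ways. Each call scans the blocks and tests $\psi$ on at most one neighborhood, which takes $n\,d^{O(1)}$ time. This proves the time bound.

Split an optimal tuple $\bar u^*$ into pairwise nonconflicting blocks $b_1^*,\dots,b_p^*$, where $p\le k$. We find a branch $b_1,\dots,b_p$ of the recursion such that, with $a_i=b_1\cup\dots\cup b_i$ and $a_0=\emptyset$, the following hold for each $i$:
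\begin{enumerate}
\item[(i)] $b_i$ has the same type as $b_i^*$, and $f(b_i\mid a_{i-1})\ge f(b_i^*\mid a_{i-1})$;
\item[(ii)] the blocks $b_1,\dots,b_i,b_{i+1}^*,\dots,b_p^*$ are pairwise nonconflicting.
\end{enumerate}
Given $b_1,\dots,b_{i-1}$, consider the list $\mathcal{L}$ that the call on $a_{i-1}$ builds for the type of $b_i^*$. If $b_i^*\in\mathcal{L}$, take $b_i=b_i^*$. Otherwise $\mathcal{L}$ has $kD$ members, all satisfying~(i). The other $p-1$ blocks in~(ii) conflict with at most $(k-1)D$ of them, so some member also satisfies~(ii).

By~\eqref{eq:types}, the tuple $a_p$ is feasible, so it is recorded. By monotonicity, \eqref{eq:marginal}, and~(i),
\[
f(\bar u^*)\le f(a_p)+\sum_{i=1}^p f(b_i^*\mid a_{i-1})
\le f(a_p)+\sum_{i=1}^p f(b_i\mid a_{i-1})
=2f(a_p)-f(\emptyset)\le 2f(a_p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Write $\phi$ as in Theorem~\ref{thm:gaifman}. Decide each sentence $\exists\bar y\,\chi(\bar y)$ by applying Lemma~\ref{lem:short} to $\chi$ with $f=0$. Substituting the truth values leaves one of finitely many $r$-local formulas, and we apply Lemma~\ref{lem:short} to it. The total time is $O(nd^c)$, where $c$ depends only on $\phi$. For all sufficiently large graphs in the class we may take $d\le n^{\epsilon/c}$.
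\end{proof}

\section{First-Order Logic on Bounded Expansion Graphs}
\label{sec:exp}

\subsection{Preliminaries}

\subsubsection{Bounded Expansion Graphs.}

A \emph{depth-$r$ minor} of a graph is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$. A class has \emph{bounded expansion} if, for each $r$, the depth-$r$ minors of its members have bounded average degree. We use this notion only through the next two theorems.

\begin{theorem}[Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}]\label{thm:coloring}
Fix a class of bounded expansion and an integer $p\ge 1$. The vertices of each graph in the class can be colored in $O(n)$ time with $O(1)$ colors so that any $p$ or fewer color classes induce a subgraph of treewidth at most $p$.
\end{theorem}

\subsubsection{Quantifier Elimination.}

The Gaifman graph of a structure with functions is defined by treating each function as a relation, namely its graph.

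\begin{theorem}[Dvo\v{r}\'ak, Kr\'al', and Thomas~{\cite[Theorem~3.7]{DKT}}; see also~\cite{Tor}]\label{thm:qe}
Fix a class $\mathcal{G}$ of bounded expansion and an FO formula $\phi(\bar x)$. There are a class $\mathcal{G}'$ of bounded expansion and a quantifier-free formula $\phi'(\bar x)$, over a finite signature of relations and functions, with the following property. Given $G\in\mathcal{G}$, one can compute in $O(n)$ time a structure $A'$ on $V(G)$, with Gaifman graph in $\mathcal{G}'$, in which $\phi'$ defines the same tuples as $\phi$ does in $G$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:exp}}

\begin{proof}
Compute $A'$ by Theorem~\ref{thm:qe}, and let $A$ be the relational structure obtained by replacing each function with its graph. Name the value of each non-variable term of $\phi'$ by a new variable. This gives a fixed quantifier-free relational formula $\theta(\bar x,y_1,\dots,y_\ell)$ such that
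\[
G\models\phi(\bar u)\iff A\models\exists\bar y\,\theta(\bar u,\bar y).
\]
Color the Gaifman graph of $A$ by Theorem~\ref{thm:coloring} with $p=k+\ell$. For each of the $O(1)$ sets $C$ of at most $p$ colors, let $A_C$ be the substructure induced by those colors. It has treewidth at most $p$. Apply Proposition~\ref{prop:main} to $A_C$ and the formula
\[
\Phi(X)\;=\;\exists\bar x\,\exists\bar y\,\bigl(\theta(\bar x,\bar y)\wedge X=\{x_1,\dots,x_k\}\bigr),
\]
whose solutions have at most $k$ elements. This takes $O(n\log^k n)$ time in total.

Since $\theta$ is quantifier-free, every solution of $\Phi$ in $A_C$ is the set of entries of a feasible tuple of $G$. Conversely, an optimal tuple and its witnesses $\bar y$ use at most $p$ colors, so the entries of that tuple form a solution of $\Phi$ in some $A_C$. The best set $U$ returned therefore achieves factor $1+\log k$. To recover a feasible tuple whose set of entries is $U$, test $\phi'$ on the at most $k^k$ candidates.
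\end{proof}

\end{document}
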